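\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\usepackage{dsfont}
\usepackage{braket}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathds{1}}

\begin{document}

\title{Converse Bounds for Quantum State Exchange beyond Entropy Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In quantum state exchange, two users swap their shares of a state with the help of entanglement and free classical communication. The standard lower bounds on the entanglement cost divide the purifying system between the users and compare an entropy before and after the swap. In this work, we derive bounds from the diamond norm of a contraction that performs the swap on the support of the state. Our one-shot bound is a semidefinite program that dominates all R\'enyi entropy bounds of order at least $1/2$. Our asymptotic bound is a strong converse that dominates both bounds of Oppenheim and Winter. With these results, we characterize zero cost in both settings, which answers a question of Lee, Yamasaki, Adesso, and Lee, and we confirm the conjectured cost of classical-quantum states. We also show that the earlier bounds can miss almost the whole cost. The asymptotic cost of a random state is within five ebits of the upper bound $S(AB)$, although the Oppenheim--Winter bounds tend to zero when the rank is fixed. In the one-shot setting, the gap is unbounded even if all additive Schur concave entropies are used.
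\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it Introduction.}---
Quantum state exchange asks Alice and Bob to swap their shares of a state, without disturbing its correlations with a reference, by entanglement-assisted local operations and classical communication (LOCC). Oppenheim and Winter~\cite{OW05} introduced the task and named its asymptotic entanglement cost the \emph{uncommon information}. Unlike the cost of state merging~\cite{HOW07}, it has no known formula. They proved the upper bound $S(AB)$ and two lower bounds. One is a sum of distillable entanglements. The other is the change in the entropy of entanglement after the reference has been split between the users.

Later lower bounds develop the second idea. Lee \emph{et al.}~\cite{LTYAL19} allowed quantum side information. Lee, Yamasaki, Adesso, and Lee~\cite{LYAL19} defined the exact one-shot task and showed that every additive Schur concave entropy gives a converse bound for it. They also asked whether zero cost means that local operations alone suffice. More recently, Lee, Bae, Yamasaki, and Lee~\cite{LBYL24} evaluated the entropy difference after a reversible decomposition of many copies of the state. No general method for finding such decompositions is known~\cite{JLSSJ25}.

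In this work, we use the fact that a protocol must be a physical operation on all inputs, including those outside the support of the given state. This gives new one-shot and asymptotic converse bounds. In each setting we obtain a semidefinite program that vanishes exactly when the cost does. We then determine the uncommon information of classical-quantum states exactly and that of random states up to five ebits. Finally, we prove that our improvement over the bounds of Refs.~\cite{OW05,LTYAL19,LYAL19} can be arbitrarily large.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it Quantum state exchange.}---
All systems are finite dimensional, logarithms are binary, and $\|\cdot\|$ is the operator norm or the Euclidean norm. Alice and Bob hold $A=A_1A_2$ and $B=B_1B_2$ of a state $\ket{\psi}_{ABR}$. The target $\ket{\phi}_{\hat A\hat BR}$ is the same vector, with Alice holding $\hat A=B_1A_2$ and Bob holding $\hat B=A_1B_2$. Subscripts denote marginals, $\rho=\psi_{AB}$, and entropies of systems refer to $\psi$.

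Let $\Phi_K$ be maximally entangled with Schmidt rank $K$. A protocol is an LOCC channel $\mathcal{E}$ that does not act on $R$. It has cost $\log(K/L)$ and fidelity
\begin{equation*}
\mathsf{F}=\bra{\phi,\Phi_L}\mathcal{E}(\psi\otimes\Phi_K)\ket{\phi,\Phi_L}.
\end{equation*}
The one-shot cost $\mathbf{e}(\psi)$ is the infimum of the costs of protocols with $\mathsf{F}=1$. The asymptotic cost $\Upsilon(\psi)$ is the infimum of the rates $E$ such that $\psi^{\otimes n}$ has protocols of cost at most $nE$ with $\mathsf{F}\to1$. Thus $\mathbf{e}\ge\Upsilon$. Only the ratio $K/L$ is restricted.

We speak of a \emph{full exchange} if $A_2$ and $B_2$ are trivial. In that case $\Upsilon$ is the uncommon information. Our $\mathbf{e}$ is the cost $\mathbf{e}_{A_1\leftrightarrow B_1}^{A_2B_2}$ of Ref.~\cite{LYAL19}. The other two costs defined there are full exchanges, once any untouched systems are counted as part of $R$.

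An isometry on $R$ changes neither cost, so we may enlarge $R$ and divide it into subsystems. For such a subsystem $X$ and a function $F$ of the nonzero spectrum, put
\begin{equation*}
\Delta_F(X)=F(\phi_{\hat AX})-F(\psi_{AX}).
\end{equation*}
We write $\Delta$ when $F$ is the von Neumann entropy. Define
\begin{equation*}
l_\alpha=\sup_X\Delta_{S_\alpha}(X),\qquad
l_{\mathrm{sp}}=\sup_{F,X}\Delta_F(X).
\end{equation*}
Here $S_\alpha$ is the R\'enyi entropy, and $F$ ranges over the additive Schur concave functions that equal $\log M$ on maximally mixed states of rank $M$.

Theorem~2 of Ref.~\cite{LYAL19} states that $\mathbf{e}\ge l_{\mathrm{sp}}$. The asymptotic bounds of Refs.~\cite{OW05,LTYAL19} are $\Upsilon\ge l_1$ and, for a full exchange,
\begin{equation}\label{eq:OW}
D_A+D_B\le\Upsilon\le S(AB).
\end{equation}
Here $D_A$ and $D_B$ are the distillable entanglements of $\psi_{RA}$ and $\psi_{RB}$ with one-way communication from $R$. Note that $l_{\mathrm{sp}}$ applies only to error-free protocols: for a full exchange with trivial $B$, one has $\Upsilon=S(A)$ but $l_0\ge\log\operatorname{rank}\psi_A$.

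%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it Converse bounds.}---
We identify a vector $\chi$ shared by the users with its coefficient matrix, and write $\|\chi\|_p$ for the Schatten norm of that matrix. An operator $T:AB\to\hat A\hat B$ is then a linear map on matrices. Its diamond norm has the two expressions~\cite{K97,W09}
\begin{equation}\label{eq:diamond}
\|T\|_\diamond=\sup_\chi\frac{\|T\chi\|_1}{\|\chi\|_1}
=\inf\Big\|\sum_ja_j^\dagger a_j\Big\|^{\frac12}\Big\|\sum_jb_j^\dagger b_j\Big\|^{\frac12}.
\end{equation}
The supremum is over vectors on $AR_A\otimes BR_B$ with arbitrary ancillas $R_A$ and $R_B$. The infimum is over decompositions $T=\sum_ja_j\otimes b_j$.

Shi and Zhu~\cite{SZ08} applied this norm to bipartite operators in order to simulate nonlocal measurements. Linial and Shraibman~\cite{LS09} used its diagonal case, the $\gamma_2$ norm, to bound communication complexity. Here we relate it to the net entanglement cost.

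\begin{Lem}\label{lem:T}
For any protocol with cost $\log(K/L)$ and fidelity $\mathsf{F}$, there is an operator $T:AB\to\hat A\hat B$ such that
\begin{equation*}
\|T\|\le1,\quad \|T\|_\diamond\le\sqrt{K/L},\quad \bra{\phi}T\ket{\psi}=\sqrt{\mathsf{F}}.
\end{equation*}
\end{Lem}

\begin{proof}
The protocol has product Kraus operators $U_k\otimes V_k$. Put
\begin{align*}
T_k&=\bra{\Phi_L}U_k\otimes V_k\ket{\Phi_K}\\
&=\frac{1}{\sqrt{KL}}\sum_{l,m}\bra{l}U_k\ket{m}\otimes\bra{l}V_k\ket{m}.
\end{align*}
Since $\mathsf{F}=\sum_k|\bra{\phi}T_k\ket{\psi}|^2$, there is a unit vector $(c_k)$ such that $T=\sum_kc_kT_k$ satisfies $\bra{\phi}T\ket{\psi}=\sqrt{\mathsf{F}}$. From $\sum_kT_k^\dagger T_k\le\id$ and the Cauchy--Schwarz inequality, $\|T\|\le1$.

For unit vectors $u$ on $AR_A$ and $v$ on $BR_B$, let
\begin{equation*}
x_k^2=\sum_m\|U_k\ket{u,m}\|^2,\qquad y_k^2=\sum_m\|V_k\ket{v,m}\|^2.
\end{equation*}
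The protocol preserves the trace of each of the $K^2$ inputs $\ket{u,m}\ket{v,m'}$, so $\sum_kx_k^2y_k^2=K^2$. Two more applications of the Cauchy--Schwarz inequality give
\begin{equation*}
\|T(u\otimes v)\|_1\le\frac{1}{\sqrt{KL}}\sum_k|c_k|x_ky_k\le\sqrt{K/L}.
\end{equation*}
The Schmidt decomposition extends this estimate to every $\chi$ with $\|\chi\|_1=1$.
\end{proof}

Only the product form of the Kraus operators was used, so all our lower bounds also hold for separable operations. If $\mathsf{F}=1$, then $T\ket{\psi}=\ket{\phi}$. This proves the first part of the following theorem.

\begin{Thm}\label{thm:one}
For every $\psi$, the cost $\mathbf{e}(\psi)$ is at least
\begin{equation*}
l_\diamond=2\log\min\big\{\|T\|_\diamond:\ \|T\|\le1,\ T\ket{\psi}=\ket{\phi}\big\}.
\end{equation*}
Moreover, $l_\diamond\ge l_\alpha$ for all $\alpha\in[1/2,\infty]$.
\end{Thm}

The second part is proved in Appendix~\ref{app:main}. The diamond norm is the minimum of a semidefinite program whose constraints are linear in $T$~\cite{W09}. Hence $l_\diamond$ is given by one semidefinite program of size polynomial in $\dim AB$. In contrast, each $l_\alpha$ is a supremum over systems of unbounded dimension. We do not claim that $l_\diamond\ge l_\alpha$ for $\alpha<1/2$.

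To allow a vanishing error on many copies, we interpolate between the two norm bounds in Lemma~\ref{lem:T}. This follows the use of complex interpolation for entropy inequalities in Refs.~\cite{W15,SBT17}. A \emph{test pair} consists of entire functions $z\mapsto\ket{\psi_z}$ and $z\mapsto\bra{\phi_z}$ that equal $\ket{\psi}$ and $\bra{\phi}$ at $z=0$, possibly with an enlarged reference. They must be bounded on the strip $0\le\operatorname{Re}z\le1$ and satisfy two conditions.

(T1) If $\operatorname{Re}z=0$, both vectors have norm at most one.

(T2) If $\operatorname{Re}z=1$, there are states $\sigma_A$ and $\tau_B$ such that, for all $a:A\to\hat A$ and $b:B\to\hat B$,
\begin{equation*}
|\bra{\phi_z}a\otimes b\ket{\psi_z}|^2\le\Tr(a\sigma a^\dagger)\Tr(b\tau b^\dagger).
\end{equation*}
The \emph{value} of the pair is
\begin{equation*}
\frac{2}{\ln2}\operatorname{Re}\frac{d}{dz}\Big(\braket{\psi|\psi_z}+\braket{\phi_z|\phi}\Big)\Big|_{z=0}.
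\end{equation*}
Let $l_{\mathrm{as}}$ be the supremum of the values of all test pairs.

\begin{Thm}\label{thm:as}
For every $\psi$, $\Upsilon(\psi)\ge l_{\mathrm{as}}$. Moreover, if $E<l_{\mathrm{as}}$, then the fidelity of any protocols for $\psi^{\otimes n}$ with cost at most $nE$ tends to zero.
\end{Thm}

The proof is also in Appendix~\ref{app:main}. Two choices of test pair make the theorem explicit. The first replaces a single splitting of the reference by a chain of splittings.

\begin{Cor}\label{cor:chain}
Let $m$ be odd, and let $X_1\subseteq\dots\subseteq X_m$ be nested subsystems of an enlarged reference. Then
\begin{equation*}
l_{\mathrm{as}}\ge\Delta(X_1)-\Delta(X_2)+\dots+\Delta(X_m).
\end{equation*}
In particular, $l_{\mathrm{as}}\ge l_1$, and $l_{\mathrm{as}}\ge D_A+D_B$ for a full exchange.
\end{Cor}

Appendix~\ref{app:chain} contains the proof. The alternating sum was suggested by the chain rule for Touchette's quantum information cost~\cite{T15}.

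As an example, consider the full exchange of a classical-quantum state $\rho=\sum_xp_x\ket{x}\bra{x}\otimes\sigma_x$. Oppenheim and Winter~\cite{OW05} achieved the rate $S(A|B)+S(B|A)$ for it and suspected that this is optimal. Take the purification
\begin{equation*}
\sum_x\sqrt{p_x}\ket{x}_A\ket{x}_M\ket{x}_{M'}\ket{\sigma_x}_{BR'}
\end{equation*}
and the chain $M\subseteq MR'\subseteq MR'M'$. The three values of $\Delta$ are $S(B|A)$, $-S(B|A)$, and $S(A)-S(B)$. Their alternating sum equals the achievable rate, so we obtain the following corollary.

\begin{Cor}\label{cor:cq}
The uncommon information of every classical-quantum state is $S(A|B)+S(B|A)$.
\end{Cor}

The second choice of test pair does not split the reference at all. Let $\Gamma$ denote the transpose on $A$, and define
\begin{equation*}
H^\Gamma(A|B)=-\log\min\big\{\Tr\tau_B:\ \pm\rho^\Gamma\le\id_A\otimes\tau_B\big\},
\end{equation*}
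where both signs are imposed. Define $H^\Gamma(B|A)$ by interchanging $A$ and $B$. If $\rho^\Gamma\ge0$, these are its conditional min-entropies~\cite{KRS09}. Two-sided constraints on a partial transpose also appear in Rains' bound on distillation~\cite{R01}.

\begin{Cor}\label{cor:PT}
For a full exchange,
\begin{equation*}
l_{\mathrm{as}}\ge2H^\Gamma(A|B)+S(B)-S(A),
\end{equation*}
and the same holds with $A$ and $B$ interchanged. Consequently,
\begin{equation}\label{eq:PT}
\Upsilon\ge l_\Gamma:=H^\Gamma(A|B)+H^\Gamma(B|A).
\end{equation}
\end{Cor}

See Appendix~\ref{app:PT} for the proof. Equation~(\ref{eq:PT}) is a computable quantum counterpart of the classical formula $H(X|Y)+H(Y|X)$. Its two terms are never negative, unlike $S(A|B)$ and $S(B|A)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it Conditions for zero entanglement cost.}---
From now on we consider full exchanges. We pad the smaller system so that $\dim A=\dim B$.

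Ref.~\cite{LYAL19} gives a sufficient condition for $\mathbf{e}=0$, namely that local isometries perform the exchange. It also gives a strictly weaker necessary condition, namely that $\psi_A$ and $\psi_B$ have the same spectrum. The next theorem closes this gap and answers the first open problem of that paper.

\begin{Thm}\label{thm:zero1}
We have $l_\diamond\ge0$, and the following are equivalent:

(i) $\mathbf{e}(\psi)=0$.

(ii) $l_\diamond=0$.

(iii) $\ket{\phi}=(U\otimes V\otimes\id_R)\ket{\psi}$ for some unitaries $U$ and $V$.
\end{Thm}

In the asymptotic setting, the free states are those that are both degradable and antidegradable.

\begin{Thm}\label{thm:zero2}
Both terms of $l_\Gamma$ are nonnegative, and the following are equivalent:

(i) $\Upsilon(\psi)=0$.

(ii) $l_\Gamma=0$.

(iii) Some channel $B\to A$ maps $\psi_{RB}$ to $\psi_{RA}$, and some channel $A\to B$ maps $\psi_{RA}$ to $\psi_{RB}$.
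\end{Thm}

Both theorems are proved in Appendix~\ref{app:zero}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it Counter-intuitive phenomena.}---
Suppose that the swap hardly changes the entanglement between the users, however the reference is divided between them. One might expect such an exchange to be cheap. We show that this expectation fails in both settings.

{\it (1) Nearly maximal cost without entropy change.}---
The two shares of a random state are identically distributed. Nevertheless, the users can save at most a constant number of ebits over the general upper bound in Eq.~(\ref{eq:OW}).

\begin{Thm}\label{thm:random}
Let $\ket{\psi}_{ABR}$ be Haar random with $\dim A=\dim B=d$ and $\dim R=r$, and let $d\to\infty$.

(i) For any $r=r(d)$, with probability tending to one,
\begin{equation*}
S(AB)-5\le l_\Gamma\le\Upsilon(\psi)\le S(AB).
\end{equation*}

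(ii) For fixed $r$, in probability,
\begin{equation*}
S(AB)\to\log r,\qquad l_1\to0,\qquad D_A+D_B\to0.
\end{equation*}
\end{Thm}

The proof is in Appendix~\ref{app:random}. For a state of rank $r$, the gap between $\Upsilon$ and the Oppenheim--Winter bounds cannot exceed $\log r$. The theorem shows that this maximum is approached to within five ebits, and by typical states. It also shows that the \emph{common information} $S(AB)-\Upsilon$ of Ref.~\cite{OW05} is typically at most five.

{\it (2) One-shot cost without any R\'enyi entropy change.}---
The bound $l_{\mathrm{sp}}$ uses R\'enyi entropies of all orders, which are sensitive to rare events. It can still be made small by superposing a random state and its swapped version with almost equal weights.

\begin{Thm}\label{thm:gap}
For every positive integer $r$ and every $\delta\in(0,1]$, there is a state with $\dim R=r$ such that
\begin{equation*}
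l_{\mathrm{sp}}\le\delta,\qquad \mathbf{e}\ge l_\diamond\ge\log r-2\log(1/\delta)-12.
\end{equation*}
\end{Thm}

The construction is given in Appendix~\ref{app:gap}. It follows that the one-shot cost is not bounded by any increasing function of the converse bound of Ref.~\cite{LYAL19}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it Conclusion.}---
We have derived one-shot and asymptotic converse bounds for state exchange from a single estimate on the diamond norm. For a full exchange, they identify all states of zero cost and can exceed the entropy-difference bounds by any amount. The asymptotic bound is exact for classical-quantum states and is within five ebits of the cost for random states.

Several questions remain. We have no formula for $\Upsilon$ in general, and we do not know whether the constant in Theorem~\ref{thm:random} can be replaced by $o(1)$. We have not compared $l_{\mathrm{as}}$ state by state with the bound of Ref.~\cite{LBYL24}, which reduces to $l_1$ for the trivial decomposition. It would also be useful to know how far the exact cost $\mathbf{e}$ can lie above $\max\{l_\diamond,l_{\mathrm{sp}}\}$.

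\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{thm:one} and~\ref{thm:as}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The feasible set is compact and contains the swap itself, so the minimum is attained. Let $T$ be optimal and put $\gamma=\|T\|_\diamond$.

With any ancillas, $T$ has norm at most $\gamma$ for $\|\cdot\|_1$ and at most one for $\|\cdot\|_2$. By the Riesz--Thorin theorem for Schatten classes~\cite{S05}, it has norm at most $\gamma^{2/p-1}$ for $\|\cdot\|_p$ when $1\le p\le2$. By duality, $T^\dagger$ has norm at most $\gamma^{1-2/p}$ for $\|\cdot\|_p$ when $p\ge2$.

Suppose that $\chi'=T\chi$ and $\|\chi'\|_2=\|\chi\|_2$. Since $T$ is a contraction, $T^\dagger\chi'=\chi$. Hence
\begin{align}
\|\chi'\|_p&\le\gamma^{2/p-1}\|\chi\|_p &&(1\le p\le2),\label{eq:low}\\
\|\chi\|_p&\le\gamma^{1-2/p}\|\chi'\|_p &&(p\ge2).\label{eq:high}
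\end{align}
Apply this to $\chi=\psi$ and $\chi'=\phi$, with $X$ given to Alice and the rest of the reference given to Bob. The R\'enyi entropy of entanglement of a unit vector $\chi$ is $\frac{2\alpha}{1-\alpha}\log\|\chi\|_{2\alpha}$. With $p=2\alpha$, Eqs.~(\ref{eq:low}) and~(\ref{eq:high}) both become $\Delta_{S_\alpha}(X)\le2\log\gamma$. The orders $\alpha=1$ and $\alpha=\infty$ follow by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Fix a test pair of value $\nu>E$. Let $\mathsf{F}_n$ be the fidelity of the $n$-copy protocol, and let $T_n$ be the operator from Lemma~\ref{lem:T}. The function
\begin{equation*}
g_n(z)=\bra{\phi_z}^{\otimes n}T_n\ket{\psi_z}^{\otimes n}
\end{equation*}
is entire and bounded on the strip. By (T1), $|g_n(z)|\le1$ for $\operatorname{Re}z=0$.

Let $\operatorname{Re}z=1$. Condition (T2) says that the bilinear form $(a,b)\mapsto\bra{\phi_z}a\otimes b\ket{\psi_z}$ has norm at most one on the Hilbert spaces defined by the seminorms $\|a\sigma^{1/2}\|_2$ and $\|b\tau^{1/2}\|_2$. The norm of a bilinear form on Hilbert spaces is multiplicative under tensor products. So (T2) holds for $n$ copies, with $\sigma^{\otimes n}$ and $\tau^{\otimes n}$. Summing over a decomposition $T_n=\sum_ja_j\otimes b_j$, and using the Cauchy--Schwarz inequality and Eq.~(\ref{eq:diamond}), we get $|g_n(z)|\le\|T_n\|_\diamond\le2^{nE/2}$.

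Hadamard's three-lines theorem now gives
\begin{equation}\label{eq:three}
|g_n(s/n)|\le2^{sE/2}\qquad(0<s\le n).
\end{equation}

Let $u$ and $w$ be the derivatives of $\braket{\psi|\psi_z}$ and $\braket{\phi_z|\phi}$ at zero. For fixed $s$ and $n\to\infty$,
\begin{equation*}
\braket{\psi|\psi_{s/n}}^n\to e^{su},\qquad \|\psi_{s/n}\|^{2n}\to|e^{su}|^2.
\end{equation*}
Expanding the square therefore shows that
\begin{equation*}
\big\|\ket{\psi_{s/n}}^{\otimes n}-e^{su}\ket{\psi}^{\otimes n}\big\|\to0.
\end{equation*}
The same holds for $\bra{\phi_{s/n}}^{\otimes n}$ and $e^{sw}\bra{\phi}^{\otimes n}$. Since $\|T_n\|\le1$,
\begin{equation*}
g_n(s/n)=e^{s(u+w)}\sqrt{\mathsf{F}_n}+o(1).
\end{equation*}
We have $|e^{s(u+w)}|=2^{s\nu/2}$, so Eq.~(\ref{eq:three}) gives $\limsup_n\mathsf{F}_n\le2^{s(E-\nu)}$. Letting $s\to\infty$ proves that $\mathsf{F}_n\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
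\section{Proof of Corollary~\ref{cor:chain}}\label{app:chain}

Complex powers of positive operators are taken on their supports. Put $P_j=\psi_{AX_j}$, $Q_j=\phi_{\hat AX_j}$, and $\epsilon_j=(-1)^{j+1}$. Define
\begin{align*}
\ket{\psi_z}&=P_1^{\epsilon_1z/2}\cdots P_m^{\epsilon_mz/2}\ket{\psi},\\
\bra{\phi_z}&=\bra{\phi}Q_m^{-\epsilon_mz/2}\cdots Q_1^{-\epsilon_1z/2}.
\end{align*}
These functions are entire and bounded on the strip. At $z=0$, each factor is a support projection that fixes the corresponding state. For $\operatorname{Re}z=0$, each factor is a contraction, so (T1) holds. Differentiation gives the value
\begin{equation*}
\sum_j\epsilon_j[S(Q_j)-S(P_j)]=\sum_j\epsilon_j\Delta(X_j).
\end{equation*}

To check (T2), let $\operatorname{Re}z=1$, $a_0=a$, and
\begin{equation*}
a_j=Q_j^{-\epsilon_jz/2}a_{j-1}P_j^{\epsilon_jz/2}.
\end{equation*}
Because the subsystems are nested, both $a_{j-1}$ and $a_j$ can be regarded as operators from $AX_j$ to $\hat AX_j$. For odd $j$,
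\begin{equation*}
\|a_j^\dagger\phi\|^2=\Tr a_j^\dagger Q_ja_j\le\Tr a_{j-1}P_ja_{j-1}^\dagger=\|a_{j-1}\psi\|^2.
\end{equation*}
For even $j$,
\begin{equation*}
\|a_j\psi\|^2=\Tr a_jP_ja_j^\dagger\le\Tr a_{j-1}^\dagger Q_ja_{j-1}=\|a_{j-1}^\dagger\phi\|^2.
\end{equation*}
In each line, the inequality only discards a support projection. Since $m$ is odd, the inequalities combine to give $\|a_m^\dagger\phi\|\le\|a\psi\|$. Therefore
\begin{equation*}
|\bra{\phi_z}a\otimes b\ket{\psi_z}|=|\bra{\phi}a_m\otimes b\ket{\psi}|\le\|a\psi\|\,\|b\psi\|.
\end{equation*}
This is (T2) with $\sigma=\psi_A$ and $\tau=\psi_B$. The case $m=1$ gives $l_{\mathrm{as}}\ge l_1$.

Now consider a full exchange, for which $\Delta(X)=S(BX)-S(AX)$. Put
\begin{equation*}
\omega_\pm=\sup_{X\subseteq Y}\pm[\Delta(Y)-\Delta(X)].
\end{equation*}
By Ref.~\cite{DW05}, $D_A$ is the supremum of $I/n$ over $n$ and over measurements $\{V_x\}$ on $R^n$ with one Kraus operator per outcome. Here $I$ is the average of $S(A^n)-S(B^n)$ over the resulting pure states.

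Apply the isometry $\sum_xV_x\otimes\ket{x}_M\ket{x}_{M'}$ from $R^n$ to $\tilde RMM'$. The difference $S(B^nX)-S(A^nX)$ then equals $-I$ for $X=M$ and $I$ for $X=M\tilde R$. As in Ref.~\cite{SSW08}, we telescope it:
\begin{equation*}
S(B^nX)-S(A^nX)=\sum_{i=1}^n[S(B^{(i)}XC_i)-S(A^{(i)}XC_i)],
\end{equation*}
where $C_i$ consists of the first $i-1$ copies of $B$ and the last $n-i$ copies of $A$. All systems other than the $i$th pair $A^{(i)}B^{(i)}$ form an enlarged reference for that pair, and $MC_i\subseteq M\tilde RC_i$. Hence $2I\le n\omega_+$, so $2D_A\le\omega_+$. In the same way, $2D_B\le\omega_-$.

By purity, $\Delta$ changes sign when $X$ is replaced by its complement in the reference. The chains $\emptyset\subseteq X\subseteq Y$ and $X\subseteq Y\subseteq R$ thus give $l_{\mathrm{as}}\ge\omega_\pm\pm\Delta(\emptyset)$. Averaging the two inequalities yields $l_{\mathrm{as}}\ge D_A+D_B$.

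The same sign change gives $|\Delta|\le l_1$, and hence $\omega_\pm\le2l_1$. We record the consequence
\begin{equation}\label{eq:D}
D_A+D_B\le2l_1.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Corollary~\ref{cor:PT}}\label{app:PT}

Write $\ket{\psi}=\sum_{x,y,i}(M_i)_{xy}\ket{x,y,i}$. The coefficient matrices of $\ket{\phi}$ are the transposes $M_i^t$. For $a:A\to B$ and $b:B\to A$, put
\begin{equation*}
\ket{\vec a}=\sum_{x,y}a_{yx}\ket{x,y},\qquad \bra{\vec b}=\sum_{x,y}b_{xy}\bra{x,y}.
\end{equation*}
Then
\begin{align}
\bra{\phi}a\otimes b\ket{\psi}
&=\sum_{i,x,y,x',y'}b_{xy}\,(M_i)_{x'y}\overline{(M_i)_{xy'}}\,a_{y'x'}\nonumber\\
&=\bra{\vec b}\rho^\Gamma\ket{\vec a}.\label{eq:key}
\end{align}

Let $\tau$ be a full-rank state on $B$, and let $h>0$ satisfy $\pm\rho^\Gamma\le h\,\id\otimes\tau$. Then $\|\tau^{-1/2}\rho^\Gamma\tau^{-1/2}\|\le h$, and Eq.~(\ref{eq:key}) gives
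\begin{equation}\label{eq:h}
|\bra{\phi}a\otimes b\ket{\psi}|^2\le h^2\Tr(a^\dagger\tau a)\Tr(b\tau b^\dagger).
\end{equation}
Define
\begin{equation*}
\ket{\psi_z}=h^{-z}\psi_A^{z/2}\ket{\psi},\qquad \bra{\phi_z}=\bra{\phi}\tau^{-z/2},
\end{equation*}
where $\tau$ now acts on Alice's output $\hat A=B$. Condition (T1) is immediate. For $\operatorname{Re}z=1$, the operator $\tilde a=\tau^{-z/2}a\psi_A^{z/2}$ satisfies $\Tr(\tilde a^\dagger\tau\tilde a)=\Tr(a\psi_Aa^\dagger)$. So Eq.~(\ref{eq:h}), applied to $\tilde a$, proves (T2).

The value of this pair is
\begin{equation*}
-2\log h-S(A)-\Tr\psi_B\log\tau.
\end{equation*}
It is at least $-2\log h-S(A)+S(B)$, because relative entropy is nonnegative. Adding a small multiple of $\id$ to an optimizer of the semidefinite program shows that $-\log h$ can be taken arbitrarily close to $H^\Gamma(A|B)$. This proves the first inequality. The definition of a test pair is symmetric in the two users, so the second inequality follows. Their average is Eq.~(\ref{eq:PT}).

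%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{thm:zero1} and~\ref{thm:zero2}}\label{app:zero}

\begin{proof}[Proof of Theorem~\ref{thm:zero1}]
By Theorem~\ref{thm:one},
\begin{equation*}
\mathbf{e}\ge l_\diamond\ge l_1\ge|S(A)-S(B)|\ge0.
\end{equation*}
Thus (iii) implies (i), and (i) implies (ii).

Assume (ii), and let $T$ be optimal. It maps each $M_i$ to $M_i^t$. For any matrices $N_i$ of a common size, it therefore maps $Z$ to $Z'$, where
\begin{equation}\label{eq:Z}
Z=\sum_iM_i\otimes N_i,\qquad Z'=\sum_iM_i^t\otimes N_i.
\end{equation}
These have equal $2$-norms, so Eq.~(\ref{eq:high}) gives $\|Z\|_{2k}\le\|Z'\|_{2k}$ for all integers $k\ge1$. Replacing $N_i$ by $N_i^t$ turns the pair $(Z,Z')$ into $(Z'^{\,t},Z^t)$, which gives the reverse inequality. Hence $\Tr(ZZ^\dagger)^k=\Tr(Z'Z'^\dagger)^k$.

Given indices $i_1,j_1,\dots,i_k,j_k$, choose
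\begin{equation*}
Z=\sum_{s\in\mathbb{Z}_k}\Big(x_sM_{i_s}\otimes\ket{s}\bra{s}+y_sM_{j_s}\otimes\ket{s+1}\bra{s}\Big)
\end{equation*}
with complex variables $x_s$ and $y_s$. The coefficient of $\prod_sx_s\bar y_s$ in $\Tr(ZZ^\dagger)^k$ is
\begin{equation*}
k\Tr M_{i_1}M_{j_1}^\dagger\cdots M_{i_k}M_{j_k}^\dagger.
\end{equation*}
So all such alternating traces agree for the tuples $(M_i)$ and $(M_i^t)$.

By the Specht--Wiegmann theorem~\cite{W61}, two tuples of square matrices are simultaneously unitarily similar if every word in the matrices and their adjoints has the same trace for both. Apply this to the tuple consisting of $\ket{0}\bra{0}\otimes\id$ and all $\ket{0}\bra{1}\otimes M_i$, and to its analogue for $M_i^t$. The trace of each word is identically zero, equal to $\dim A$, or an alternating trace, so the hypothesis holds. The resulting unitary commutes with $\ket{0}\bra{0}\otimes\id$, so it has the form $U\oplus W$. Then $M_i^t=UM_iW^\dagger$ for all $i$, which is (iii) with $V=\overline W$.
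\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero2}]
The program defining $H^\Gamma(A|B)$ is strictly feasible. By duality,
\begin{equation*}
2^{-H^\Gamma(A|B)}=\max\Tr\rho^\Gamma(P-Q),
\end{equation*}
where the maximum is over $P,Q\ge0$ with $\Tr_A(P+Q)=\id_B$.

Decompose the optimal $P$ and $Q$ into rank-one terms $\ket{\vec b_j}\bra{\vec b_j}$. Let $\epsilon_j=1$ for the terms of $P$ and $\epsilon_j=-1$ for those of $Q$. The constraint becomes $\sum_jb_j^\dagger b_j=\id$, so the $b_j$ are Kraus operators of a channel $\mathcal{D}$ from $B$ to a copy $A'$ of $A$. Let $\ket{\xi_j}=b_j\ket{\psi}$, and let $\mathsf{S}$ swap $A$ and $A'$. Equation~(\ref{eq:key}) with $a=b_j^\dagger$ and $b=b_j$ gives
\begin{equation*}
2^{-H^\Gamma(A|B)}=\sum_j\epsilon_j\bra{\xi_j}\mathsf{S}\ket{\xi_j}\le\sum_j\|\xi_j\|^2=1.
\end{equation*}
Thus $H^\Gamma(A|B)\ge0$.

If equality holds, then $\mathsf{S}\ket{\xi_j}=\epsilon_j\ket{\xi_j}$ for every $j$. The state $\mathcal{D}(\psi)$ is then invariant under $\mathsf{S}$, so $\mathcal{D}(\psi_{RB})=\psi_{RA}$. The same argument applies with $A$ and $B$ interchanged. Hence (ii) implies (iii). By Eq.~(\ref{eq:PT}), (i) implies (ii).

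Assume (iii). Data processing in both directions gives $I(R:A)=I(R:B)$, that is, $S(A)=S(B)$. Bob applies a Stinespring isometry $B\to A'C$ of the channel that maps $\psi_{RB}$ to $\psi_{RA}$. He then transfers $C$ to Alice by state merging~\cite{HOW07}, whose entanglement rate is
\begin{equation*}
S(C|A)=S(RA')-S(A)=S(B)-S(A)=0.
\end{equation*}
Now $RA'$ has the marginal required by the target, and Alice holds its purification. A local isometry on her side completes the exchange. So $\Upsilon\le0$, and Eq.~(\ref{eq:PT}) gives $\Upsilon\ge0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:random}}\label{app:random}

Up to normalization, the coefficient matrices of a Haar random state are independent $d\times d$ matrices $G_1,\dots,G_r$ whose entries are independent centered complex Gaussians of variance $1/d$. We use two standard facts as $d\to\infty$.

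(G1) $\|G_1\|\to2$ in probability, and $\|G_1\|$ exceeds its median by $t$ with probability at most $e^{-dt^2}$~\cite{AS17}. Consequently, $(\mathbb{E}\|G_1\|^{2k})^{1/k}\le4+o(1)$ whenever $k=o(d)$.

(G2) For fixed $r$, the normalized trace of any fixed word in the $G_i$ and $G_i^\dagger$ converges in probability to a constant. This is part of Voiculescu's asymptotic freeness theorem~\cite{HP00}. The tuple $(G_i^t)$ has the same distribution, so it has the same limits.

We need two lemmas. Estimates like the first are known in various regimes of the dimensions~\cite{A12,M13,FS13}. We give a short proof that covers all $r$.

\begin{Lem}\label{lem:norm}
For any $r=r(d)$, with probability tending to one,
\begin{equation*}
-2\log(d\|\rho^\Gamma\|)\ge\log\min\{r,d^2\}-5.
\end{equation*}
\end{Lem}

\begin{proof}
Regard $G_i$ as a vector on $AB$ and put $W=\sum_i\ket{G_i}\bra{G_i}$, so that $\rho=W/\Tr W$. Let $c(\pi)$ count the cycles of $\pi\in S_k$. Wick's formula gives
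\begin{equation*}
\mathbb{E}W^{\otimes k}=d^{-k}\sum_{\pi\in S_k}r^{c(\pi)}\,\pi_A\otimes\pi_B.
\end{equation*}
By inclusion and exclusion, replacing $W$ by $W-(r/d)\id$ removes exactly the permutations that have a fixed point. The remaining ones satisfy $c(\pi)\le k/2$.

Let $k$ be even and let $\zeta$ be the cyclic shift of $k$ elements. Since $\Tr(Y^\Gamma)^k=\Tr[Y^{\otimes k}(\zeta_A^{-1}\otimes\zeta_B)]$,
\begin{align*}
\mathbb{E}\Tr\Big(W^\Gamma-\frac rd\id\Big)^k
&\le r^{k/2}d^{-k}\sum_{\pi\in S_k}d^{c(\zeta^{-1}\pi)+c(\zeta\pi)}\\
&=r^{k/2}d^{-k}\sum_{\pi\in S_k}d^{c(\pi)+c(\zeta^2\pi)}\\
&=r^{k/2}\,\mathbb{E}\big[\Tr(G_1G_1^\dagger)^{k/2}\big]^2\\
&\le r^{k/2}d^2\,\mathbb{E}\|G_1\|^{2k}.
\end{align*}
The third line is Wick's formula for $G_1G_1^\dagger$, because $\zeta^2$ has two cycles of length $k/2$.

Take $k=2\lceil\sqrt d\,\rceil$. By (G1) and Markov's inequality, $\|W^\Gamma\|>r/d+4.1\sqrt r$ has probability at most $d^2[(4+o(1))/4.1]^k$, which tends to zero. Also, $\Tr W/(rd)$ has mean one and variance $1/(rd^2)$. So, with probability tending to one,
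\begin{equation*}
d\|\rho^\Gamma\|\le1.01\Big(\frac1d+\frac{4.1}{\sqrt r}\Big)\le\frac{5.2}{\sqrt{\min\{r,d^2\}}}.
\end{equation*}
Since $5.2^2<2^5$, the lemma follows.
\end{proof}

The second lemma controls all splittings of the reference at once. Define $Z$ and $Z'$ by Eq.~(\ref{eq:Z}) with $M_i=G_i$. Write $S_\alpha(Z)$ for the R\'enyi entropy of $ZZ^\dagger/\Tr ZZ^\dagger$. An isometry that splits $R$ sends $\ket{i}$ to a bipartite vector with some coefficient matrix $N_i$, and the corresponding difference $\Delta_{S_\alpha}$ is $S_\alpha(Z')-S_\alpha(Z)$.

\begin{Lem}\label{lem:blind}
For fixed $r$ and $d\to\infty$,
\begin{equation*}
\sup_{(N_i)}\ \sup_{1/2\le\alpha\le3/2}|S_\alpha(Z')-S_\alpha(Z)|\to0
\end{equation*}
in probability, where $(N_i)$ ranges over the nonzero tuples of matrices of any common size.
\end{Lem}

\begin{proof}
The tuples $(G_i)$ and $(G_i^t)$ have the same Gram matrix $g_{ji}=d^{-1}\Tr G_j^\dagger G_i$. We work on the event that $\|G_j\|\le3$ and $\sum_i|g_{ji}-\delta_{ji}|\le1/2$ for all $j$. Its probability tends to one.

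Let $x$ run over the nonzero eigenvalues of all the $N_iN_i^\dagger$, with multiplicity. Put
\begin{equation*}
m_\alpha=\sum_xx^\alpha,\qquad t_\alpha=d^{-1}\Tr(ZZ^\dagger)^\alpha,
\end{equation*}
and define $t'_\alpha$ from $Z'$ in the same way. Equality of the Gram matrices gives $t_1=t_1'$.

\emph{Step 1: a lower bound on $t_\alpha$.}
Let $p=2\alpha\in[1,3]$, and let $\Tr_1$ be the trace over the first tensor factor. Then
\begin{equation*}
d^{-1}\Tr_1[(G_j^\dagger\otimes\id)Z]=\sum_ig_{ji}N_i.
\end{equation*}
Since $\|\Tr_1Y\|_p\le d^{1-1/p}\|Y\|_p$, the left side has $p$-norm at most $3t_\alpha^{1/p}$. If $j$ maximizes $\|N_j\|_p$, the right side has $p$-norm at least $\|N_j\|_p/2$. The same argument applies to $Z'$, so
\begin{equation}\label{eq:m}
m_\alpha\le6^3r\min\{t_\alpha,t'_\alpha\}.
\end{equation}

\emph{Step 2: comparison at one scale.}
Let $f(y)=y/(1+y)$, and fix $\Lambda\ge1$ and $\eta>0$. For $s>0$, define
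\begin{gather*}
\Theta(s)=d^{-1}\Tr f(ZZ^\dagger/s)-d^{-1}\Tr f(Z'Z'^\dagger/s),\\
n(s)=\#\{x:x>\Lambda s\},\qquad J(s)=\sum_{x\le\Lambda s}(x/s)^2.
\end{gather*}
Delete from each $N_i$ the singular values above $\sqrt{\Lambda s}$, and mark the resulting matrices with a tilde. Then $Z-\tilde Z$ has rank at most $d\,n(s)$. The numbers of singular values of $Z$ and $\tilde Z$ above any threshold therefore differ by at most $d\,n(s)$. The same holds for $Z'$. Since $f$ increases from zero to one, the deletion changes $\Theta(s)$ by at most $2n(s)$.

The triangle inequality for the operator norm and the $4$-norm gives
\begin{equation*}
\|\tilde Z\|^2/s\le9r^2\Lambda,\qquad d^{-1}\Tr(\tilde Z\tilde Z^\dagger/s)^2\le(3r)^4J(s),
\end{equation*}
and likewise for $\tilde Z'$. Choose a polynomial $q$ within $\eta$ of $1/(1+y)$ on $[0,9r^2\Lambda]$. On this interval,
\begin{equation*}
|f(y)-y+y^2q(y)|\le\eta y^2.
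\end{equation*}
Replacing $f(y)$ by $y-y^2q(y)$ in both truncated traces thus causes a total error of at most $2(3r)^4\eta J(s)$.

The linear terms of the two traces cancel. For $k\ge2$,
\begin{equation*}
d^{-1}\Tr(\tilde Z\tilde Z^\dagger/s)^k=\sum_w\frac{\Tr w(G)}{d}\,\frac{\Tr w(\tilde N)}{s^k},
\end{equation*}
where $w$ runs over the $r^{2k}$ alternating words of length $2k$. For $\tilde Z'$, the same formula holds with $G^t$ in place of $G$. H\"older's inequality, with four factors in the $4$-norm and the rest in the operator norm, gives $|\Tr w(\tilde N)|/s^k\le\Lambda^{k-2}J(s)$. Only finitely many words occur, and they depend only on $r$, $\Lambda$, and $\eta$. So (G2) yields
\begin{equation}\label{eq:scale}
|\Theta(s)|\le2n(s)+\kappa J(s),\qquad \kappa=2(3r)^4\eta+\varepsilon_d.
\end{equation}
Here $\varepsilon_d$ does not depend on $(N_i)$ or $s$, and it tends to zero in probability.

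\emph{Step 3: integration over scales.}
For $y\ge0$ and $0<\alpha<1$,
\begin{equation*}
y^\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty s^{\alpha-1}f(y/s)\,ds.
\end{equation*}
For $1<\alpha<2$, the same formula holds with $f(y/s)-y/s$ in place of $f(y/s)$. Since $t_1=t'_1$, in both cases
\begin{equation*}
t_\alpha-t'_\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty s^{\alpha-1}\Theta(s)\,ds.
\end{equation*}
For $\alpha\in[1/2,3/2]$, termwise integration gives
\begin{align*}
\int_0^\infty s^{\alpha-1}n(s)\,ds&=\frac{\Lambda^{-\alpha}}{\alpha}m_\alpha\le2\Lambda^{-1/2}m_\alpha,\\
\int_0^\infty s^{\alpha-1}J(s)\,ds&=\frac{\Lambda^{2-\alpha}}{2-\alpha}m_\alpha\le2\Lambda^{3/2}m_\alpha.
\end{align*}
Now use $|\sin\pi\alpha|\le\pi|1-\alpha|$ and Eqs.~(\ref{eq:m}) and~(\ref{eq:scale}). For $\alpha\ne1$,
\begin{align*}
|S_\alpha(Z')-S_\alpha(Z)|
&\le\frac{|t_\alpha-t'_\alpha|}{|1-\alpha|\min\{t_\alpha,t'_\alpha\}\ln2}\\
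&\le\frac{6^3r}{\ln2}\big(4\Lambda^{-1/2}+2\kappa\Lambda^{3/2}\big).
\end{align*}
The case $\alpha=1$ follows by continuity. The last expression depends on neither $(N_i)$ nor $\alpha$. It becomes arbitrarily small, with probability tending to one, if we first take $\Lambda$ large, then $\eta$ small, and then $d\to\infty$.
\end{proof}

We can now prove the theorem. The operator $\|\rho^\Gamma\|\,\id$ is feasible in both programs that define $l_\Gamma$, so $l_\Gamma\ge-2\log(d\|\rho^\Gamma\|)$. Since $S(AB)\le\log\min\{r,d^2\}$, part (i) follows from Lemma~\ref{lem:norm} and Eqs.~(\ref{eq:OW}) and~(\ref{eq:PT}).

For fixed $r$, the Gram matrix tends to the identity, so $S(AB)\to\log r$. Lemma~\ref{lem:blind} gives $l_1\to0$, and Eq.~(\ref{eq:D}) gives $D_A+D_B\to0$. This proves part (ii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

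For large $d$, Lemmas~\ref{lem:norm} and~\ref{lem:blind} provide a state $\psi$ such that
\begin{equation}\label{eq:good}
-2\log(d\|\rho^\Gamma\|)\ge\log r-5
\end{equation}
and the supremum in Lemma~\ref{lem:blind} is at most $\delta$. Regard its swapped version $\phi$ as a vector in the same space. Choose $p+q=1$ with $p/q=2^{\delta/3}$. Give each user one more qubit, and consider the full exchange of
\begin{equation*}
\ket{\Psi}=\sqrt p\ket{\psi}\ket{00}+\sqrt q\ket{\phi}\ket{11}.
\end{equation*}
The target is $\ket{\Psi'}=\sqrt p\ket{\phi}\ket{00}+\sqrt q\ket{\psi}\ket{11}$.

\emph{Lower bound on $l_\diamond$.}
Let $T$ be a contraction with $T\ket{\Psi}=\ket{\Psi'}$, and put $T_0=\bra{00}T\ket{00}$. Taking the inner product with $\ket{\phi}\ket{00}$ gives
\begin{equation*}
\sqrt p\le\sqrt p\,|\bra{\phi}T_0\ket{\psi}|+\sqrt q.
\end{equation*}
Hence $|\bra{\phi}T_0\ket{\psi}|\ge1-2^{-\delta/6}\ge\delta/10$, where the last step uses concavity in $\delta$.

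On the other hand, Eq.~(\ref{eq:key}) gives $|\bra{\phi}a\otimes b\ket{\psi}|\le\|\rho^\Gamma\|\,\|a\|_2\|b\|_2$. Sum this over a decomposition of $T_0$, and use the Cauchy--Schwarz inequality together with $\sum_j\|a_j\|_2^2\le d\|\sum_ja_j^\dagger a_j\|$ and its analogue for $b_j$. By Eq.~(\ref{eq:diamond}),
\begin{equation*}
|\bra{\phi}T_0\ket{\psi}|\le d\|\rho^\Gamma\|\,\|T_0\|_\diamond\le d\|\rho^\Gamma\|\,\|T\|_\diamond.
\end{equation*}
With Eq.~(\ref{eq:good}), we obtain $l_\diamond\ge\log r-5+2\log(\delta/10)$. This implies the stated bound, since $2\log10<7$.

\emph{Upper bound on $l_{\mathrm{sp}}$.}
For any splitting of the reference, the initial and final coefficient matrices are $\sqrt pZ\oplus\sqrt qZ'$ and $\sqrt pZ'\oplus\sqrt qZ$. Hence
\begin{equation*}
\Delta_{S_\alpha}=\frac{1}{1-\alpha}\log\frac{p^\alpha t'_\alpha+q^\alpha t_\alpha}{p^\alpha t_\alpha+q^\alpha t'_\alpha}.
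\end{equation*}
The ratio lies between $t'_\alpha/t_\alpha$ and its inverse. By the choice of $\psi$, this gives $|\Delta_{S_\alpha}|\le\delta$ for $\alpha\in[1/2,3/2]$. The ratio also lies between $(q/p)^\alpha$ and its inverse. For $\alpha$ outside this interval, this gives
\begin{equation*}
|\Delta_{S_\alpha}|\le\frac{\alpha}{|1-\alpha|}\log\frac pq\le\delta.
\end{equation*}
By continuity, $|\Delta_{S_\alpha}|\le\delta$ for all $\alpha\in[0,\infty]$.

To pass to a general $F$, we use a theorem of Jensen~\cite{J19}. Suppose that $P$ and $Q$ are finitely supported distributions with $S_\alpha(P)>S_\alpha(Q)>0$ for all $\alpha\in[0,\infty]$. Then $Q^{\otimes n}$ majorizes $P^{\otimes n}$ for all large $n$.

Take integers $K,L\ge2$ with $\log(K/L)>\delta$. Let $P$ be the initial Schmidt spectrum tensored with the uniform distribution on $K$ points. Let $Q$ be the final Schmidt spectrum tensored with the uniform distribution on $L$ points. The hypothesis holds, so Schur concavity and additivity give $F(P)\ge F(Q)$, that is, $\Delta_F\le\log(K/L)$. Letting $\log(K/L)$ decrease to $\delta$ proves $l_{\mathrm{sp}}\le\delta$.

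\end{document}
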